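\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\om}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbf E}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\Av}{Av}
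\DeclareMathOperator{\Exh}{Exh}

\begin{document}

\title[Towers in definable filters]{Towers in definable filters, meager towers, and the density zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E15, 03E17, 03E35}
\keywords{Tower, summable ideal, analytic P-ideal, density zero ideal, Canjar ultrafilter, random forcing, matrix iteration}

\begin{abstract}
We continue the study of towers in filters on $\om$ begun by Brendle, Farkas and Verner. Our results are these:
\begin{itemize}
\item[(1)] An analytic or coanalytic filter contains a tower in some forcing extension iff its dual ideal contains a tall summable ideal.
\item[(2)] There is a tall analytic P-ideal $\mc L$ with $\cov^*(\mc L)\le\mf b$. Consequently, $\mf t=\om_1$ implies that there is a meager tower.
\item[(3)] For all uncountable regular $\kappa<\lambda$ it is consistent that $\mf b=\kappa$, $\cov^*(\Z)=\lambda$, and no non-pathological analytic P-filter contains a tower. Here $\Z$ is the density zero ideal.
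\end{itemize}
The first two answer questions of Brendle, Farkas and Verner. The method behind the third gives, under CH, a ccc forcing which diagonalizes $\Z$ without adding a dominating real. This answers a question of Raghavan.
\end{abstract}

\maketitle

\section{Introduction}

Ideals live on $\om$ or on another countable set, contain the ideal $\Fin$ of finite sets, and are proper unless we say otherwise. The dual filter of $\I$ is $\I^*$. An ideal is \emph{tall} if every infinite set has an infinite subset in it, and a \emph{P-ideal} if it is countably directed under $\subseteq^*$. If $h:\om\to[0,\infty)$ has divergent sum, then $\I_h=\{A:\sum_{k\in A}h(k)<\infty\}$ is a \emph{summable ideal}. It is a P-ideal, and it is tall iff $h\to0$. The ideal of sets of asymptotic density zero is denoted by $\Z$.

A \emph{tower} is a $\subseteq^*$-decreasing sequence of infinite sets with no infinite pseudointersection. We take its height to be regular, and then the height is uncountable. The complements of the terms of a tower in $\I^*$ form a \emph{cotower} in $\I$. Note that a cotower generates a tall P-ideal. A tower is \emph{meager} if it generates a meager filter, as every tower in an analytic or coanalytic filter does. For a tall ideal $\I$ let
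\begin{align*}
\add^*(\I)&=\min\{|\mc H|:\mc H\subseteq\I\text{ has no $\subseteq^*$-bound in }\I\},\\
\cov^*(\I)&=\min\{|\mc H|:\mc H\subseteq\I\text{ and }\forall X\in[\om]^\om\ \exists A\in\mc H\ |A\cap X|=\om\},\\
\non^*(\I)&=\min\{|\mc X|:\mc X\subseteq[\om]^\om\text{ and }\forall A\in\I\ \exists X\in\mc X\ |A\cap X|<\om\}.
\end{align*}
For the other cardinal invariants see \cite{Bl}. We use the following known results.

\begin{fact}\label{known}\
\begin{itemize}
\item[(a)] \cite[Fact 2.7]{BFV} If $\add^*(\I)=\cov^*(\I)=\kappa$, then $\I$ contains a cotower of height $\kappa$. Every cotower in $\I$ has height at least $\cov^*(\I)$.
\item[(b)] \cite[Fact 2.8]{BFV} Suppose $\I\le_{\rm KB}\mc J$, that is, some finite-to-one $\pi$ satisfies $\pi^{-1}[A]\in\mc J$ for all $A\in\I$. If $\I$ contains a cotower, so does $\mc J$.
\item[(c)] (See \cite{HH}.) Every tall analytic P-ideal $\I$ satisfies $\add(\mc N)\le\add^*(\I)\le\cov^*(\I)\le\non(\mc M)$ and $\cov(\mc M)\le\non^*(\I)$.
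\item[(d)] \cite[Thm.\ 3.4]{BFV} If $\I$ is a tall analytic P-ideal and $R$ is a set of uncountable regular cardinals, then in some ccc extension $\I$ contains cotowers of all heights in $R$.
\item[(e)] (See \cite[Thm.\ 9.10]{Bl}.) A filter generated by fewer than $\mf b$ sets is meager.
\end{itemize}
\end{fact}

Besides (d), Brendle, Farkas and Verner \cite{BFV} proved that a number of classical Borel ideals contain no cotowers, and that there is a model of $\mf t=\mf c=\om_2$ without meager towers. They left open which Borel ideals can contain a cotower, even among $F_\sigma$ ideals, and whether meager towers can be avoided when $\mf t=\om_1$. We settle both problems.

In Section \ref{sec:char} we show that an analytic or coanalytic ideal can be forced to contain a cotower iff it contains a tall summable ideal (Theorem \ref{char}). This answers the open part of \cite[Question 1.2]{BFV}, as well as Questions 2.17 and 2.18 there. The equivalence can fail for $\Delta^1_2$ ideals. The proof uses a dichotomy whose Borel case is, in a different formulation, due to Filip\'ow, Kowitz and Kwela \cite{FKK}.

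In Section \ref{sec:meager} we construct a tall analytic P-ideal $\mc L$ with $\cov^*(\mc L)\le\mf b$. Hence $\mf b=\om_1$ puts a tower into an analytic P-filter, and $\mf t\le\add(\mc N)$ yields a meager tower (Theorem \ref{meager}). This answers \cite[Question 4.5]{BFV}.

It is natural to ask whether $\Z$ could take the place of $\mc L$. Raghavan and Shelah \cite{RS} proved $\cov^*(\Z)\le\mf d$, and Raghavan \cite{Ra} improved this to $\cov^*(\Z)\le\max\{\mf b,\mf s\}$. For more recent bounds see \cite{CGMY}. Raghavan asked whether a proper forcing can \emph{diagonalize} $\Z$, that is, add an infinite set almost disjoint from all old elements of $\Z$, without adding a dominating real (see also \cite{Liu}). In Section \ref{sec:Z} we construct such a forcing under CH (Theorem \ref{CH}).

In Section \ref{sec:model} we iterate this construction. We obtain $\mf b<\cov^*(\Z)$ with arbitrary uncountable regular values, in a model where no non-pathological analytic P-ideal contains a cotower. Dually, we obtain $\non^*(\Z)<\mf d$ (Theorem \ref{model}). Section \ref{sec:q} lists what remains open.

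\section{Cotowers in analytic and coanalytic ideals}\label{sec:char}

A sequence $(s_n)_{n\in\om}$ of finite subsets of $\om$ is \emph{narrow} if the sizes $|s_n|$ are bounded and $s_n\cap n=\emptyset$ for all $n$. A set $A$ \emph{catches} it if $s_n\subseteq A$ for infinitely many $n$. In that case every $B\supseteq^*A$ catches it too.

\begin{lem}\label{catch}
Let $\mc J$ be a tall P-ideal. For any countably many narrow sequences, some element of $\mc J$ catches them all.
\end{lem}
\begin{proof}
As $\mc J$ is a P-ideal, it suffices to catch one sequence. On an infinite set of indices we have $s_n=\{x^i_n:i<k\}$ with $k$ fixed. Since $x^i_n\ge n$, tallness lets us shrink any infinite set of indices to an infinite $N$ with $\{x_n^i:n\in N\}\in\mc J$. Do this for each $i<k$ in turn. For the final $N$ we get $\bigcup_{n\in N}s_n\in\mc J$.
\end{proof}

Borel ideals containing no tall summable ideal were characterized by a game argument in \cite[Cor.\ 5.3]{FKK}. The next theorem is a version of that result. We reach analytic and coanalytic ideals by the standard device of unfolding (see \cite[Section 21]{Ke}).

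\begin{thm}\label{dich}
If $\I$ is an analytic or coanalytic ideal, then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\I$ contains a tall summable ideal.
\item[(b)] There are countably many narrow sequences such that no element of $\I$ catches them all.
\end{itemize}
\end{thm}
\begin{proof}
The alternatives exclude each other by Lemma \ref{catch}. Consider the game in whose round $k$ Player I plays $n_k\in\om$ and Player II answers with $s_k\in[\om\setminus n_k]^{\le k}$. One of the players also plays some bits.
\begin{itemize}
\item If $\I$ is analytic, fix a Borel $R\subseteq\mc P(\om)\times2^\om$ with projection $\I$. In round $k$, Player I also plays the $k$th bits of a pair $(A,y)$. He wins iff $(A,y)\in R$ and $\bigcup_ks_k\subseteq A$.
\item If $\I$ is coanalytic, fix a Borel $R\subseteq\mc P(\om)\times2^\om$ with projection $\mc P(\om)\setminus\I$. In round $k$, Player II also plays the $k$th bit of some $y$. She wins iff $(\bigcup_ks_k,y)\in R$.
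\end{itemize}
Both games are Borel, hence determined.

Suppose II has a winning strategy. Fix a position with I to move, together with his next bits, if any. The sets with which the strategy answers $n=0,1,2,\dots$ form a narrow sequence. We obtain countably many sequences in this way. If some $A\in\I$ caught them all, I could choose his numbers so that every $s_k$ is a subset of $A$. In the analytic case he could at the same time spell out a pair $(A,y)\in R$. In both cases he would win. So (b) holds.

Suppose I has a winning strategy. Choose $0=a_0<a_1<\cdots$ such that the strategy plays $n_k\le a_{j+1}$ whenever $k\le j$ and $s_0,\dots,s_{k-1}\subseteq a_j$. This is possible because for each $j$ there are only finitely many such positions. Put $L_j=[a_j,a_{j+1})$.

Let $e\in\{1,2\}$ and $s_k\in[L_{2k+e}]^{\le k}$ for all $k$. Taking $j=2k+e-1$, we see that the $s_k$ are legal moves against the strategy, whatever bits II plays. It follows that $\bigcup_ks_k\in\I$. In the analytic case this set is contained in an element of $\I$, and in the coanalytic case II would otherwise win by playing a witness $y$.

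Let $h$ be $1/(j+1)$ on $L_j$. Then $\I_h$ is a tall summable ideal. If $B\in\I_h$, then $|B\cap L_j|/(j+1)\to0$. So $B$ is the union of a finite set and two sets of the form just considered, and $B\in\I$.
\end{proof}

\begin{thm}\label{char}
For an analytic or coanalytic ideal $\I$ the following are equivalent.
\begin{itemize}
\item[(i)] $\I$ contains a tall summable ideal.
\item[(ii)] $\I$ contains a tall P-ideal, of any complexity.
\item[(iii)] $\I$ contains a cotower in some forcing extension.
\item[(iv)] $\I$ contains a cotower in every forcing extension where $\non(\mc M)=\om_1$.
\item[(v)] For every set $R$ of uncountable regular cardinals, in some ccc extension $\I$ contains cotowers of all heights in $R$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{catch} and Theorem \ref{dich}, (i) and (ii) are equivalent. The statements ``$\I$ is an ideal'' and ``$\I_h\subseteq\I$'' are $\mathbf\Pi^1_2$, so they persist to forcing extensions. Hence (i) implies (iv) and (v) by Fact \ref{known} (a), (c) and (d). Each of (iv) and (v) implies (iii).

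If (i) fails, fix sequences as in Theorem \ref{dich} (b). That no element of $\I$ catches them all is again $\mathbf\Pi^1_2$. So by Lemma \ref{catch}, in no forcing extension does $\I$ contain a tall P-ideal, and (iii) fails.
\end{proof}

For example, a set catching all the sequences $([n,n+k))_{n\in\om}$, $k\in\om$, contains arbitrarily long intervals. This shows at once that the van der Waerden ideal and the uniform density zero ideal contain no cotowers, as was proved in \cite{BFV}.

Next let $(Q_n)$ be a partition of $\om$ into nonempty finite sets, and let $\varphi_n$ be submeasures on $Q_n$ with $\sup_n\varphi_n(Q_n)=\infty$. The associated \emph{fragmented ideal} is $\I(\vec\varphi)=\{A:\sup_n\varphi_n(A\cap Q_n)<\infty\}$. The case where the $\varphi_n$ are measures was treated in \cite[Cor.\ 2.15]{BFV}.

\begin{cor}
$\I(\vec\varphi)$ contains a cotower in some forcing extension iff
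\[M=\sup_k\ \limsup_n\ \max\{\varphi_n(s):s\in[Q_n]^{\le k}\}<\infty.\]
\end{cor}
\begin{proof}
If $M<\infty$, let $k_n\le n$ be maximal such that $\varphi_n\le M+1$ on $[Q_n]^{\le k_n}$. Then $k_n\to\infty$, and the weights $1/(k_n+1)$ on $Q_n$ define a tall summable subideal. If $M=\infty$, then for each $m$ there is a narrow sequence each of whose terms lies in some $Q_n$ and has $\varphi_n$-value above $m$. No element of $\I(\vec\varphi)$ catches all these sequences.
\end{proof}

Take $|Q_n|=(n+1)^2$ and $\varphi_n(s)=\lceil|s|/(n+1)\rceil$. All singletons have submeasure $1$, yet $M=1$. So the answer to \cite[Question 2.17]{BFV} is negative.

\begin{rem}
Theorem \ref{char} cannot be extended to $\Delta^1_2$ ideals in ZFC. Under CH a routine recursion gives a tower which generates an ultrafilter meeting every tall summable ideal. If $V=L$ and we always make the $<_L$-least choice, this ultrafilter is $\Sigma^1_2$, hence $\Delta^1_2$. Its dual ideal contains a cotower but no tall summable ideal.
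\end{rem}

\section{Meager towers}\label{sec:meager}

We define a submeasure by a covering problem, as is usual for pathological examples (compare \cite{Ma}). For $F\subseteq\om\times\om$ let $w(F)=\sum_{(m,k)\in F}2^{-m}$. For $n\ge2$ let
\[Q_n=\{s\subseteq n\times n:w(s)\le1\},\]
and for $A\subseteq Q_n$ let
\[\varphi_n(A)=\min\{w(F):F\subseteq n\times n\text{ and }F\nsubseteq s\text{ for all }s\in A\}.\]
The minimum exists because $w(n\times n)>1$. Taking unions of the sets $F$ shows that $\varphi_n$ is a submeasure. Also $\varphi_n(Q_n)>1$, since any $F\subseteq n\times n$ with $w(F)\le1$ is itself in $Q_n$. On the countable set $\Omega=\{(n,s):n\ge2,\ s\in Q_n\}$ define
\[\mc L=\big\{A\subseteq\Omega:\varphi_n(\{s:(n,s)\in A\})\to0\big\}.\]
This is a generalized density ideal, so it is a proper $F_{\sigma\delta}$ P-ideal.

\begin{thm}\label{L}
$\mc L$ is tall and $\cov^*(\mc L)\le\mf b$.
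\end{thm}
\begin{proof}
Let $\mc B$ be an unbounded family of $\mf b$ strictly increasing functions. As its members are increasing, $\mc B$ is unbounded on every infinite subset of $\om$. For $f,g\in\mc B$ put
\begin{align*}
F_n^{f,g}&=\{(m,f(m)):m<n\text{ and }f(m)<n\le g(m)\},\\
A_{f,g}&=\{(n,s)\in\Omega:F_n^{f,g}\nsubseteq s\}.
\end{align*}
The $n$th section of $A_{f,g}$ has submeasure at most $w(F_n^{f,g})\le\sum_{g(m)\ge n}2^{-m}$, which tends to $0$. So $A_{f,g}\in\mc L$.

Let $X\subseteq\Omega$ be infinite. By compactness there are $(n_i,s_i)\in X$ such that $n_i\to\infty$ and the $s_i$ converge pointwise to some $S\subseteq\om\times\om$. Then $w(S)\le1$, so all vertical sections of $S$ are finite. Hence for some $f\in\mc B$ the set $M=\{m:(m,f(m))\notin S\}$ is infinite. For $m\in M$ choose $i(m)$ with $n_{i(m)}>\max\{m,f(m)\}$ and $(m,f(m))\notin s_{i(m)}$. There is $g\in\mc B$ with $g(m)\ge n_{i(m)}$ for infinitely many $m\in M$. For each such $m$ we have $(n_{i(m)},s_{i(m)})\in A_{f,g}$. Thus $X\cap A_{f,g}$ is infinite.
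\end{proof}

The same proof shows that every forcing which diagonalizes $\mc L$ adds a dominating real.

\begin{thm}\label{meager}
If $\add(\mc N)=\mf b$, in particular if $\mf b=\om_1$, then $\mc L$ contains a cotower. If $\mf t\le\add(\mc N)$, in particular if $\mf t=\om_1$, then there is a meager tower.
\end{thm}
\begin{proof}
If $\add(\mc N)=\mf b$, then $\add^*(\mc L)=\cov^*(\mc L)$ by Theorem \ref{L} and Fact \ref{known} (c), so Fact \ref{known} (a) applies. Now let $\mf t\le\add(\mc N)$. If $\mf t<\mf b$, a tower of height $\mf t$ is meager by Fact \ref{known} (e). Otherwise $\add(\mc N)=\mf b$, and $\mc L^*$ contains a tower.
\end{proof}

So every model without meager towers satisfies $\add(\mc N)<\mf t=\mf b$. In particular, the value $\mf t=\om_2$ in \cite[Thm.\ 4.4]{BFV} is the least possible.

\section{Diagonalizing $\Z$ without adding dominating reals}\label{sec:Z}

For an ultrafilter $\U$, the Mathias--Prikry forcing $\MM(\U)$ consists of the pairs $(t,A)\in\Fin\times\U$ with $A$ above $t$. The order is $(t',A')\le(t,A)$ iff $t\subseteq t'\subseteq t\cup A$ and $A'\subseteq A$. It is $\sigma$-centered and adds a pseudointersection of $\U$.

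A classical way to keep $\MM(\U)$ from adding dominating reals is to build $\U$ from $F_\sigma$ filters, using compactness at each step (see \cite{Ca,La,Br,GHM}). No $F_\sigma$ filter contains $\Z^*$, so this does not apply directly. We will use \emph{random} $F_\sigma$ filters, subject to an inequality in expectation which the construction preserves. Names for finitely additive measures in random extensions go back to Solovay \cite{So}. For related constructions of P-measures and strong P-points in such extensions see \cite{BNS,DG}.

Let $P_j=[2^j,2^{j+1})$. For a bounded $f:\om\to\mathbb R$ put
\[\mu_j(f)=2^{-j}\sum_{k\in P_j}f(k),\qquad\delta_n(f)=\inf_{j\ge n}\mu_j(f),\qquad\delta(f)=\sup_n\delta_n(f).\]
We identify sets with their characteristic functions, so $\Z=\{A:\mu_j(A)\to0\}$.

A \emph{compactum} will mean a nonempty closed $C\subseteq\mc P(\om)$ which is closed under subsets. It is coded by the real $C\cap\Fin$. For a set $\A$ of compacta, $\langle\A\rangle$ is the possibly improper ideal generated by $\bigcup\A$ and $\Fin$, and
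\[\ell_\A(f)=\inf_{D\in\langle\A\rangle}\ \sup_{k\notin D}f(k).\]
When $\langle\A\rangle$ may be improper we only consider $f\ge0$, and $\sup\emptyset=0$. When it is proper, $\ell_\A$ is sublinear. For a compactum $C$ and $f\in[0,1]^\om$ let
\[r_m(C,f)=\min_{D\in C}\ \sup_{k\in m\setminus D}f(k).\]
This is nondecreasing in $m$ and $1$-Lipschitz in $f{\restriction}m$. By compactness,
\begin{equation}\label{r}
\sup_mr_m(C,f)=\min_{D\in C}\ \sup_{k\notin D}f(k).
\end{equation}
In particular, for countable $\A$ the number $\ell_\A(f)$ is a Borel function of $f$ and the codes.

Let $\BB(J)$ be the measure algebra of $[0,1]^J$, with probability $\Pr$ and expectation $\EE$. We identify $\BB(J)$-names for reals, and for compacta, with Borel functions of countably many coordinates.

\begin{dfn}
A set $\C$ of $\BB(J)$-names for compacta is \emph{admissible} if
\[\EE\,\ell_\A(f)\ge\delta(f)\]
for all finite $\A\subseteq\C$ and all $f\in[0,1]^\om$ in the ground model.
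\end{dfn}

The empty set is admissible, and so is the union of a chain of admissible sets. Admissibility of a finite set is $\mathbf\Pi^1_1$, so an admissible set stays admissible in larger models. By monotone convergence the inequality also holds for countable $\A\subseteq\C$. If $Y\subseteq\om$ is in the ground model, then by the ccc the event $Y\in\langle\C\rangle$ equals the event $Y\in\langle\A\rangle$ for some countable $\A\subseteq\C$. Therefore
\begin{equation}\label{prob}
\Pr\big(Y\notin\langle\C\rangle\big)\ge\delta(Y).
\end{equation}
In particular, $\langle\C\rangle$ is forced to be proper.

For $X\subseteq\Fin\setminus\{\emptyset\}$ let $\Av(X)$ be the compactum of all $D\subseteq\om$ which contain no element of $X$. We call $X$ \emph{$\U$-positive} if $\Av(X)\cap\U=\emptyset$. A \emph{test} is a decreasing sequence $(X_n)_{n\in\om}$ of subsets of $\Fin\setminus\{\emptyset\}$. The first lemma decides a test with the help of one new random real.

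\begin{lem}\label{decide}
Let $\C$ be admissible, and suppose that uncountably many coordinates are used by no element of $\C$. Let $(\dot X_n)$ be a name for a test. Then there are names $\dot E_n$ for compacta such that $\C\cup\{\dot E_n:n\in\om\}$ is admissible, and it is forced that either
\begin{itemize}
\item[(A)] for some $m$ and some $D\in\Av(X_m)$ we have $E_n=\mc P(\om\setminus D)$ for all $n$, or
\item[(B)] $E_n=\Av(X_n)$ for all $n$.
\end{itemize}
\end{lem}

In both cases $(E_n)$ is increasing.

\begin{proof}
\emph{Step 1: a name for a measure.} Let $L$ be the vector space of uniformly bounded sequences $F=(F_k)_{k\in\om}$ of random variables, modulo null sets. We view them as names for bounded sequences, and we view $\ell^\infty$ as the subspace of deterministic ones. Put
\[p(F)=\inf\{\EE\,\ell_\A(F):\A\subseteq\C\text{ finite}\}.\]
This is the infimum of a downward directed family of sublinear functionals, so it is sublinear. The functional $\delta$ is superlinear, and $\delta\le p$ on $\ell^\infty$ by admissibility and affine rescaling. Hence $F\mapsto\inf_{f\in\ell^\infty}(p(F+f)-\delta(f))$ is sublinear and at least $-p(-F)$. The Hahn--Banach theorem gives a linear $\Lambda$ below it. Then $\Lambda\le p$ on $L$ and $\Lambda\ge\delta$ on $\ell^\infty$.

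For every event $q$ and every finite $\A\subseteq\C$ we have
\[\Lambda(1_qF)\le\int_q\ell_\A(F).\]
Applying this to $\pm F$, we see that $q\mapsto\Lambda(1_qF)$ is a signed measure bounded by a multiple of $\Pr$. Let $\nu(F)$ be its Radon--Nikodym derivative. Then $\nu$ is linear, $\nu(F)\le\ell_\A(F)$ almost surely, and $\nu(1_qF)=1_q\nu(F)$. The last identity shows that $\nu(F)=\nu(F')$ on the event $F=F'$.

So $\nu$ names an additive functional on the bounded sequences of the extension, and $\nu\le\ell_\A$ for all finite $\A\subseteq\C$. Such a functional is positive and normalized. Thus it is integration against a finitely additive probability measure on $\mc P(\om)$, and this measure vanishes on $\langle\C\rangle$. For $f\in\ell^\infty$ in the ground model,
\begin{equation}\label{mean}
\EE\,\nu(f)=\Lambda(f)\ge\delta(f).
\end{equation}

\emph{Step 2: decomposing the measure.} Work in the extension. Let $\mc K$ be the family of finite unions of elements of $\bigcup_n\Av(X_n)$. Choose pairwise disjoint, possibly empty, sets $D_i\in\bigcup_n\Av(X_n)$ for $i\in\om$ such that
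\[\sum_i\nu(D_i)=\sup\{\nu(D):D\in\mc K\}.\]
Let $\nu_i(A)=\nu(A\cap D_i)$ for $i\in\om$, and let $\nu_\om=\nu-\sum_{i\in\om}\nu_i$. These are nonnegative finitely additive measures. Their total masses $w_i$, $i\le\om$, add up to $1$. By the choice of the $D_i$, the measure $\nu_\om$ vanishes on $\mc K$.

Put $E^i_n=\mc P(\om\setminus D_i)$ for $i\in\om$, and $E^\om_n=\Av(X_n)$. For finite $\A\subseteq\C$ let $\A^i=\A\cup\{E_n^i:n\in\om\}$. For each $i\le\om$ the measure $\nu_i$ vanishes on $\langle\A^i\rangle$. So $\nu_i(f)\le w_i\ell_{\A^i}(f)$ for $f\in[0,1]^\om$, and therefore
\begin{equation}\label{split}
\nu(f)\le\sum_{i\le\om}w_i\,\ell_{\A^i}(f).
\end{equation}

\emph{Step 3: choosing a piece at random.} Back in the ground model, fix names for the $D_i$ and $w_i$. Take a coordinate $u$ which is used neither by these names, nor by the $\dot X_n$, nor by any element of $\C$. Cut $[0,1]$ into consecutive intervals of lengths $w_i$, $i\le\om$. Let $\iota$ be the index of the interval containing the $u$th coordinate, and let $\dot E_n$ name $E_n^\iota$. Then (A) or (B) holds. For finite $\A\subseteq\C$ and $f\in[0,1]^\om$, Fubini's theorem, \eqref{split} and \eqref{mean} give
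\[\EE\,\ell_{\A\cup\{\dot E_n:n\in\om\}}(f)=\EE\sum_{i\le\om}w_i\,\ell_{\A^i}(f)\ge\EE\,\nu(f)\ge\delta(f).\qedhere\]
\end{proof}

For $b\in\om^\om$, an increasing sequence $(E_n)$ of compacta, and a test $(X_n)$, define
\[E[b]=\{D:\forall n\ D\cap b(n)\in E_n\},\qquad X[b]=\bigcup_n\{s\in X_n:s\subseteq b(n)\}.\]
Then $E[b]$ is a compactum, and in case (B) it equals $\Av(X[b])$.

\begin{lem}\label{diag}
Let $\A$ be finite, let $(\dot E_n)$ name an increasing sequence of compacta, and let $\A\cup\{\dot E_n:n\in\om\}$ be admissible. Then there is $g\in\om^\om$ such that $\A\cup\{\dot E[b]\}$ is admissible whenever $b(n)\ge g(n)$ for infinitely many $n$. The same $g$ works in all larger models.
\end{lem}
\begin{proof}
Let $\dot C_n$ name the compactum of all unions of $n+1$ elements of $\bigcup\A\cup E_n\cup\mc P(n)$. Put $R_{n,m}(f)=\EE\,r_m(\dot C_n,f)$. This function is continuous on $[0,1]^\om$ and nondecreasing in $m$. By \eqref{r}, monotone convergence and admissibility,
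\[\sup_mR_{n,m}(f)\ge\EE\,\ell_{\A\cup\{\dot E_n\}}(f)\ge\delta(f)\ge\delta_n(f).\]
The function $\delta_n$ is upper semicontinuous. So for fixed $n$ the sets $\{f:R_{n,m}(f)>\delta_n(f)-2^{-n}\}$, $m\in\om$, form an increasing open cover of $[0,1]^\om$. By compactness there is $g$ such that
\begin{equation}\label{g}
R_{n,g(n)}(f)>\delta_n(f)-2^{-n}\quad\text{for all $n$ and all }f\in[0,1]^\om.
\end{equation}
This is a $\mathbf\Pi^1_1$ statement, so it remains true in larger models.

Let $b(n)\ge g(n)$ infinitely often. If $D\in\langle\A\cup\{E[b]\}\rangle$, then $D\cap b(n)\in C_n$ for almost all $n$. For these $n$ we have $\sup_{k\notin D}f(k)\ge r_{b(n)}(C_n,f)$. Hence
\[\ell_{\A\cup\{E[b]\}}(f)\ge\limsup_nr_{b(n)}(C_n,f).\]
Fatou's lemma for uniformly bounded functions and \eqref{g} now give
\[\EE\,\ell_{\A\cup\{\dot E[b]\}}(f)\ge\limsup_nR_{n,b(n)}(f)\ge\delta(f).\qedhere\]
\end{proof}

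Call an admissible set $\C$ \emph{complete} if, for every name for a test, it contains names $\dot E_n$ which are forced to satisfy (A) or (B). In that case $\U=\langle\C\rangle^*$ is forced to be an ultrafilter. Indeed, for the constant test $X_n=\{\{k\}:k\in Y\}$, alternative (A) gives $Y\in\langle\C\rangle$ and (B) gives $\om\setminus Y\in\langle\C\rangle$. We note two further properties.
\begin{itemize}
\item[(U1)] By \eqref{prob}, $\Pr(Y\in\U)\ge\delta(Y)$ for every ground model set $Y$. In particular, $\U$ contains all ground model elements of $\Z^*$.
\item[(U2)] If all terms of a test are $\U$-positive, then (B) holds for it, since (A) would give $D\in\Av(X_m)\cap\U$.
\end{itemize}

The next lemma is the usual argument behind the criteria of \cite{HM,GHM}, stated for two models. For transitive models $M\subseteq N$ and posets $\QQ\in M$, $\QQ'\in N$, write $\QQ\lessdot_M\QQ'$ if $\QQ$ is a suborder of $\QQ'$ and every maximal antichain of $\QQ$ in $M$ is a maximal antichain of $\QQ'$.

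\begin{lem}\label{mathias}
In $M$, let $\U$ be an ultrafilter, $t\in\Fin$, and $\dot h$ an $\MM(\U)$-name for an element of $\om^\om$. There is a test $(X_n)\in M$ with $\U$-positive terms and the following property. Suppose $N\supseteq M$ contains an ultrafilter $\U'$ with $\MM(\U)\lessdot_M\MM(\U')$ and a strictly increasing $b$ such that $X[b]$ is $\U'$-positive. Then there are no $m\in\om$ and $(t,A)\in\MM(\U')$ such that $(t,A)\Vdash\forall n\ge m\ b(n)\le\dot h(n)$.
\end{lem}
\begin{proof}
Let $X_n$ consist of the nonempty finite $s$ above $t$ such that some $(t\cup s,B)\in\MM(\U)$ forces $\dot h(i)<\max s$ for all $i\le n$. Any $(t,A)\in\MM(\U)$ can be extended first to decide $\dot h{\restriction}(n+1)$, and then by a large new element of the stem. So $X_n$ is $\U$-positive.

Given $m$ and $(t,A)\in\MM(\U')$, find $n$ and $s\in X_n$ with $s\subseteq b(n)$ and $s\subseteq A\setminus b(m)$. Then $n>m$. If $B$ witnesses $s\in X_n$, then $(t\cup s,A\cap B)$ extends $(t,A)$ and forces $\dot h(n)<\max s<b(n)$.
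\end{proof}

\begin{thm}\label{CH}
Assume CH. There is a $\BB(\om_1)$-name $\dot\U$ for an ultrafilter such that the ccc forcing $\BB(\om_1)*\MM(\dot\U)$ diagonalizes $\Z$ and adds no dominating real.
\end{thm}
\begin{proof}
List the names for tests in type $\om_1$, and build an increasing chain of countable admissible sets. At each step, first add the names $\dot E_n$ given by Lemma \ref{decide} for the current test. Then apply Lemma \ref{diag} to each finite subset of the enlarged set, take a strictly increasing $b$ dominating the countably many resulting functions, and add $\dot E[b]$. The union $\C$ is admissible and complete. Let $\dot\U$ name $\langle\C\rangle^*$. By (U1), the Mathias--Prikry real diagonalizes $\Z$.

In the random extension, let $\dot h$ be an $\MM(\U)$-name for a function. For each $t\in\Fin$ take the test $(X_n)$ from Lemma \ref{mathias}. By (U2) and the construction, there is a strictly increasing $b_t\in V$ with $\Av(X[b_t])\subseteq\langle\C\rangle$. So $X[b_t]$ is $\U$-positive. Since $\BB(\om_1)$ is $\om^\om$-bounding, some $b\in V$ dominates all the $b_t$. By Lemma \ref{mathias} with $N=M$, no condition forces $b\le^*\dot h$.
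\end{proof}

Raghavan's bound $\max\{\mf b,\mf s\}$ explains why an ultrafilter is diagonalized here. The following bound explains the random reals.

\begin{prop}
$\cov^*(\Z)\le\max\{\mf b,\cov(\mc N)\}$.
\end{prop}
\begin{proof}
Identify $P_j$ with the set of binary strings of length $j$, and let $\mc B$ be as in Theorem \ref{L}. Cover $2^\om$ by $\cov(\mc N)$ null sets. Each of them is contained in $\limsup_mS_m$ for some clopen sets $S_m$ with summable measures. For each such sequence and each $g\in\mc B$, the set
\[A=\{\sigma:\exists m\ ([\sigma]\subseteq S_m\text{ and }|\sigma|\le g(m))\}\]
is in $\Z$, because $\mu_j(A)\le\sum_{g(m)\ge j}\Pr(S_m)$.

An infinite set $X$ of strings accumulates at some $y\in2^\om$. For one of our sequences, $M=\{m:y\in S_m\}$ is infinite. For $m\in M$ pick $\sigma_m\in X$ with $|\sigma_m|>m$ and $[\sigma_m]\subseteq S_m$. Some $g\in\mc B$ has $g(m)\ge|\sigma_m|$ for infinitely many $m\in M$, and then $A\cap X$ is infinite.
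\end{proof}

\section{Destroying cotowers in non-pathological P-ideals}\label{sec:model}

An analytic P-ideal is \emph{non-pathological} if it has the form $\Exh(\varphi)=\{A:\varphi(A\setminus n)\to0\}$, where the lower semicontinuous submeasure $\varphi$ is the pointwise supremum of the measures below it. Summable ideals and density ideals are examples. The following is known (see \cite{Hr}); we recall the proof.

\begin{fact}\label{KB}
Every non-pathological analytic P-ideal $\I$ satisfies $\I\le_{\rm KB}\Z$.
\end{fact}
\begin{proof}
As $\I=\Exh(\varphi)$ is proper, there are $\varepsilon>0$, consecutive finite intervals $I_i$, and probability measures $m_i\le\varphi/\varepsilon$ concentrated on $I_i$. Then $m_i(A)\to0$ for $A\in\I$. Let $i(j)\to\infty$ so slowly that $|I_{i(j)}|2^{-j}\to0$. Let $\pi$ map $P_j$ into $I_{i(j)}$ so that $\mu_j(\pi^{-1}\{k\})\le m_{i(j)}(\{k\})+2^{-j}$ for all $k$, and put $\pi(0)=0$. Then $\pi$ is finite-to-one, and $\mu_j(\pi^{-1}[A])\to0$ for $A\in\I$.
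\end{proof}

Call $Y\subseteq\om$ \emph{thick} if $\delta(Y)>0$. For $\sigma$-centered forcing, the next lemma is a variant of \cite[Lem.\ 4.7]{BFV}.

\begin{lem}\label{thick}
Let $(T_\zeta)_{\zeta<\om_1}$ be $\subseteq^*$-decreasing with no thick pseudointersection. Then no finite support iteration of $\sigma$-centered posets and measure algebras adds one.
\end{lem}
\begin{proof}
We use induction on the length. At a successor step we work in the preceding model, and limits of uncountable cofinality add no new reals. Suppose $q$ forces that $\dot Y$ is a pseudointersection with $\mu_j(\dot Y)\ge\varepsilon$ for all $j\ge n$.

For a measure algebra let $Y=\{k:\Pr(k\in\dot Y\mid q)\ge\varepsilon/2\}$. Averaging over $P_j$ gives $\mu_j(Y)\ge\varepsilon/2$ for $j\ge n$. For each $\zeta$ there is $m$ with $\Pr(\dot Y\setminus m\nsubseteq T_\zeta\mid q)<\varepsilon/2$, and then $Y\setminus m\subseteq T_\zeta$. This is a contradiction.

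In the other cases, after increasing $n$, we find an uncountable $S$ and conditions $p_\zeta\le q$, $\zeta\in S$, with $p_\zeta\Vdash\dot Y\setminus2^n\subseteq T_\zeta$. Suppose $S'\subseteq S$ is uncountable and $\{p_\zeta:\zeta\in S'\}$ is centered. Then $Y=\bigcap_{\zeta\in S'}T_\zeta$ is a thick pseudointersection. Indeed, on each $P_j$ with $j\ge n$ it agrees with the intersection of finitely many $T_\zeta$, and a common extension of the corresponding $p_\zeta$ shows $\mu_j(Y)\ge\varepsilon$.

For a $\sigma$-centered poset such an $S'$ exists outright. At a limit of countable cofinality, uncountably many $p_\zeta$ lie in one proper initial segment of the iteration. By the ccc, some generic filter for this segment contains uncountably many of them. So $S'$, and with it $Y$, exists in an intermediate model, contrary to the induction hypothesis.
\end{proof}

To separate $\mf b$ and $\cov^*(\Z)$ by an arbitrary amount we use matrix iterations, introduced by Blass and Shelah. A function is \emph{unbounded over} a model if no function in the model dominates it.

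\begin{fact}[see \cite{BS,BF}]\label{matrix}
Let $(\PP_\xi,\dot\QQ_\xi)$ and $(\PP'_\xi,\dot\QQ'_\xi)$ be ccc finite support iterations of the same length. Suppose that $\PP_0$ is a complete subposet of $\PP'_0$ and that $\QQ_\xi\lessdot_{V^{\PP_\xi}}\QQ'_\xi$ is forced at each step.
\begin{itemize}
\item[(a)] Every $\PP_\xi$ is a complete subposet of $\PP'_\xi$.
\item[(b)] If $\xi$ is a limit and $c\in V^{\PP'_0}$ is forced to be unbounded over $V^{\PP_\eta}$ for all $\eta<\xi$, then it is forced to be unbounded over $V^{\PP_\xi}$.
\end{itemize}
Moreover, if $M\subseteq N$, $c\in N$ is unbounded over $M$, and $G$ is $N$-generic for a poset in $M$, then $c$ is unbounded over $M[G]$.
\end{fact}

\begin{thm}\label{model}
Assume GCH, and let $\kappa\ne\lambda$ be uncountable regular cardinals. There is a ccc extension in which the following holds.
\begin{itemize}
\item[(a)] If $\kappa<\lambda$, then $\mf b=\kappa$, $\cov^*(\Z)=\mf c=\lambda$, and no non-pathological analytic P-ideal contains a cotower.
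\item[(b)] If $\lambda<\kappa$, then $\non^*(\Z)=\lambda$ and $\mf d=\mf c=\kappa$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\theta=\max\{\kappa,\lambda\}$. Put $J_\alpha=\theta\times(\alpha+1)$ for $\alpha<\kappa$, and $J_\kappa=\theta\times\kappa$. For each $\alpha\le\kappa$ we define a finite support iteration $(\PP_{\alpha,\xi})_{\xi\le\lambda}$, with extensions $V_{\alpha,\xi}$. The poset $\PP_{\alpha,0}$ adds strictly increasing Cohen functions $c_\beta$ for $\beta<\alpha$. We maintain three conditions:
\begin{itemize}
\item[(I1)] $\PP_{\alpha,\xi}$ is a complete subposet of $\PP_{\alpha',\xi}$ for $\alpha<\alpha'$.
\item[(I2)] $c_\alpha$ is unbounded over $V_{\alpha,\xi}$ for $\alpha<\kappa$.
\item[(I3)] $\bigcup_{\alpha<\kappa}\PP_{\alpha,\xi}$ is dense in $\PP_{\kappa,\xi}$. By the ccc, every countable sequence of ordinals in $V_{\kappa,\xi}$ then lies in some $V_{\alpha,\xi}$ with $\alpha<\kappa$.
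\end{itemize}
All posets will have dense subsets of size at most $\theta$, so $\mf c\le\theta^\om=\theta$ in all these models. At limit stages (I1) and (I2) follow from Fact \ref{matrix}, and (I3) from finite supports. At successor stages the iterand in row $\kappa$ will be the union of the iterands in the lower rows, which preserves (I3). The successor steps come in blocks $\xi,\xi+1,\xi+2$, where $\xi\equiv0\pmod3$.

\smallskip
\emph{Step $\xi$.} In row $\alpha$ force with $\BB(J_\alpha)$, as computed in $M_\alpha=V_{\alpha,\xi}$. Its maximal antichains are countable and have union of measure one, which is absolute. This gives (I1). Measure algebras are $\om^\om$-bounding, which gives (I2).

\begin{claim}
There are complete admissible sets $\C_\alpha\in M_\alpha$ of $\BB(J_\alpha)$-names, increasing in $\alpha\le\kappa$, such that for $\alpha<\kappa$ the set $\C_{\alpha+1}$ contains $\dot E[c_\alpha]$ whenever $(\dot E_n)\in M_\alpha$ is a sequence in $\C_\alpha$ which is forced to be increasing.
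\end{claim}
\begin{proof}[Proof of the Claim]
We choose $\PP_{\alpha,\xi}$-names for the $\C_\alpha$ by recursion on $\alpha$, so that $(\C_\beta)_{\beta<\alpha}\in M_\alpha$. For $\alpha<\kappa$ begin with $\bigcup_{\beta<\alpha}\C_\beta$, which is admissible in $M_\alpha$.

If $\alpha=\beta+1$, add all the required names $\dot E[c_\beta]$. To check admissibility, take a finite $\A\subseteq\C_\beta$ and finitely many of the sequences, and let $(\dot E_n)$ be their termwise union. Then $\A\cup\{\dot E_n:n\in\om\}$ is admissible. Lemma \ref{diag} in $M_\beta$ gives a function $g$, and $g$ does not dominate $c_\beta$. So $\A\cup\{\dot E[c_\beta]\}$ is admissible. Since $E[c_\beta]$ includes each of the finitely many compacta added, this suffices.

So far only coordinates in $\theta\times\alpha$ have been used. Now apply Lemma \ref{decide} in $\theta$ steps to all $\BB(J_\alpha)$-names for tests in $M_\alpha$. At each step fewer than $\theta$ coordinates in $\theta\times\{\alpha\}$ have been used, so the lemma applies. The result is $\C_\alpha$. Finally, $\C_\kappa=\bigcup_{\alpha<\kappa}\C_\alpha$ is admissible, and it is complete by (I3).
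\end{proof}

\emph{Step $\xi+1$.} In row $\alpha$ force with $\MM(\U_\alpha)$, where $\U_\alpha=\langle\C_\alpha\rangle^*$ is computed in $N_\alpha=V_{\alpha,\xi+1}$. These ultrafilters increase with $\alpha$, and $\U_\kappa=\bigcup_{\alpha<\kappa}\U_\alpha$ by (I3).

Let $\alpha<\kappa$ and let $(X_n)\in N_\alpha$ be a test with $\U_\alpha$-positive terms. By (U2), the codes of the compacta $\Av(X_n)$ are values of names in $\C_\alpha$. By Claim 1, the code of $\Av(X[c_\alpha])$ is the value of a name in $\C_{\alpha+1}$. Therefore
\begin{equation}\label{pos}
\text{each $X_n$ is $\U_{\alpha'}$-positive for all $\alpha'>\alpha$, and $X[c_\alpha]$ is $\U_{\alpha+1}$-positive.}
\end{equation}

For (I1), first note that compatibility of two conditions does not depend on the ultrafilter. Let $\mc D\in N_\alpha$ be dense open in $\MM(\U_\alpha)$, and let $(t,A)\in\MM(\U_{\alpha'})$. Let $X$ be the set of nonempty finite $s$ above $t$ such that $t\cup s$ is the stem of an element of $\mc D$. Then $X$ is $\U_\alpha$-positive. By \eqref{pos} for the constant test $X$, the set $A$ contains some $s\in X$. Hence $(t,A)$ is compatible with an element of $\mc D$. This proves $\MM(\U_\alpha)\lessdot_{N_\alpha}\MM(\U_{\alpha'})$. Now (I2) follows from \eqref{pos} and Lemma \ref{mathias}.

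\smallskip
\emph{Step $\xi+2$.} Choose $\alpha(\xi)<\kappa$. In rows $\alpha\le\alpha(\xi)$ force trivially. In higher rows force with the Hechler forcing of $V_{\alpha(\xi),\xi+2}$, which is $\sigma$-centered. By Fact \ref{matrix}, (I1) and (I2) are preserved. If $\kappa<\lambda$, arrange that $\alpha(\xi)$ takes each value cofinally often.

\smallskip
We now compute the invariants in $V_{\kappa,\lambda}$, where $\mf c=\theta$. By (I2) and (I3), each real dominates fewer than $\kappa$ of the $c_\alpha$. Thus $\mf b\le\kappa\le\mf d$. Each $A\in\Z$ lies in some $V_{\kappa,\xi}$ with $\xi<\lambda$. By (U1), it is almost disjoint from the Mathias--Prikry reals of all later blocks. Thus $\non^*(\Z)\le\lambda\le\cov^*(\Z)$.

The Cohen reals added at limit stages give $\lambda\le\cov(\mc M)\le\non^*(\Z)$, and (b) follows. If $\kappa<\lambda$, then any fewer than $\kappa$ reals lie in a single $V_{\alpha,\xi}$ with $\alpha<\kappa$ and $\xi<\lambda$, and a later Hechler real dominates them. So $\mf b=\kappa$. By Facts \ref{known} (b) and \ref{KB}, the next claim finishes (a).

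\begin{claim}
If $\kappa<\lambda$, then $\Z^*$ contains no tower in $V_{\kappa,\lambda}$.
\end{claim}
\begin{proof}[Proof of the Claim]
Such a tower would have height $\lambda$, since $\cov^*(\Z)=\mf c=\lambda$. Write $\PP_\xi=\PP_{\kappa,\xi}$, and let $(\dot T_\zeta)_{\zeta<\lambda}$ be forced to be a $\subseteq^*$-decreasing sequence in $\Z^*$. We find a pseudointersection by pressing down, as is done for $F_\sigma$ P-ideals in \cite[Section 9]{BFV}.

For club many $\gamma<\lambda$, all $\dot T_\zeta$ with $\zeta<\gamma$ are $\PP_\gamma$-names. Let $\gamma$ be such an ordinal of cofinality $\om_1$. In the final model $T_\gamma$ is a thick pseudointersection of $(T_\zeta)_{\zeta<\gamma}$. By Lemma \ref{thick}, applied over $V_{\kappa,\gamma}$ to a cofinal subsequence, there is a $\PP_\gamma$-name $\dot Y_\gamma$ for a thick pseudointersection of it. We may take $\dot Y_\gamma$ to be a $\PP_\beta$-name for some $\beta<\gamma$. By Fodor's lemma, one $\beta$ works for all $\gamma$ in an unbounded set $S\subseteq\lambda$.

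Given a condition $p$, choose $\xi\ge\beta$ with $\xi\equiv0\pmod3$ and $p\in\PP_\xi$. In $V_{\kappa,\xi}$, property (U1) shows that each $Y_\gamma$, $\gamma\in S$, belongs to the ultrafilter $\U_\kappa$ of this block with positive probability. By the ccc, some element of $\BB(J_\kappa)$ forces that $Y_\gamma\in\U_\kappa$ for unboundedly many $\gamma\in S$. Extend $p$ by a name for such an element at coordinate $\xi$. The extension forces that the next Mathias--Prikry real is almost contained in unboundedly many $Y_\gamma$, and hence in every $T_\zeta$.
\end{proof}
This completes the proof of the theorem.
\end{proof}

Take $\kappa=\om_1$ in Theorem \ref{model} (a) and compare with Theorem \ref{meager}. If $\mf b=\om_1$, then some analytic P-filter contains a tower, but it is consistent that every such filter is pathological.

\section{Remaining questions}\label{sec:q}

The ideal $\mc L$ satisfies $\cov^*(\mc L)\le\mf b$ in ZFC, while for non-pathological ideals this inequality consistently fails. We have not determined where the boundary lies among the pathological ideals.

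\begin{que}
Which tall analytic P-ideals $\I$ satisfy $\cov^*(\I)\le\mf b$ in ZFC?
\end{que}

Theorem \ref{char} decides whether a given ideal contains a cotower in some extension. The following would be a version within a single model.

\begin{que}
If an analytic ideal contains a cotower, must it have an analytic P-subideal which contains a cotower?
\end{que}

\end{document}
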